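\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title{The gap problem for the symmetric crosscap number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cc}{\tilde{\sigma}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Rema}[equation]{Remark}
\newtheorem*{Notation}{Notation}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}

\begin{document}

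\begin{abstract}
Let $\cc(G)$ be the least genus of a closed non-orientable surface on which the finite group $G$ acts faithfully. A positive integer that is not a value of $\cc$ is called a gap. May proved that $3$ is a gap, and it was conjectured to be the only one.

We disprove this conjecture. The next gap is $3843$, and there are infinitely many more: the number of gaps up to $x$ lies between constant multiples of $x/\log x$ and $x/(\log x)^{3/4}$. The gaps that we find have the form $pq+2$, for primes $p$ and $q$ congruent to $11$ modulo $12$.
\end{abstract}

\maketitle

\section{Introduction}

Every finite group acts faithfully on a closed surface, and the search for the smallest such surface goes back to Burnside. The inverse problem asks which genera are minimal for some group. For orientation-preserving actions, May and Zimmerman \cite{MZ} proved in 2003 that all of them are. When the orientation may be reversed, Conder and Tucker \cite{CT} realized every genus outside two classes modulo $18$.

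This article deals with non-orientable surfaces. The \emph{symmetric crosscap number} of a finite group $G$ \cite{Tucker,May} is
\[
\cc(G)=\min\{g\geq 1 \mid \text{$G$ acts faithfully on the connected sum of $g$ projective planes}\},
\]
and a \emph{gap} is a positive integer that is not of the form $\cc(G)$.

In 2001, May \cite{May} showed that $3$ is a gap. Etayo, Gromadzki, Mart\'inez and Bacelo then realized more and more residue classes \cite{EM08,EGM,EM13,Bacelo}, in support of the conjecture that there is no other gap (see \cite{EM13}). The outcome of this work is the following theorem of Bacelo, Etayo and Mart\'inez, which leaves $699$ as the first undecided value.

\begin{Thm}[\cite{BEM}; see also \cite{Bacelo}]\label{thm:BEM}
Let $g>3$ be a gap. Then $g\equiv 3$, $51$, $75$ or $99 \pmod{120}$, and $g\not\equiv 651 \pmod{660}$. Moreover, $g-2$ is not a square and has a prime factor congruent to $5$ modulo $6$.
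\end{Thm}

We show that the conjecture is false, and we locate its first failure:

\begin{ThmA}[Theorem \ref{thm:3843} and Proposition \ref{prop:below}]\label{thmA}
The two smallest gaps are $3$ and $3843$.
\end{ThmA}

Gaps turn out to be at least as frequent as primes, up to a constant, although they have density zero:

\begin{ThmA}[Theorem \ref{thm:lower} and Corollary \ref{cor:upper}]\label{thmB}
There are infinitely many gaps. More precisely, as $x\to\infty$,
\[
\frac{x}{\log x}\ll \#\{g\leq x \mid \text{$g$ is a gap}\}\ll \frac{x}{(\log x)^{3/4}}.
\]
\end{ThmA}

The upper bound comes from a stronger necessary condition. It shows, for instance, that $699=17\cdot 41+2$ is not a gap.

\begin{ThmA}[Corollary \ref{cor:upper}]\label{thmC}
Let $g>3$ be a gap and let $r$ be a prime factor of $g-2$. Then either $r\equiv 11 \pmod{12}$, or $r\equiv 1\pmod 3$ and $g-2\equiv -r \pmod{r^2}$.
\end{ThmA}

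\begin{Rema}
Theorem \ref{thm:BEM} is only used to show that certain integers are not gaps. The proofs that $3843$ is a gap and that there are infinitely many gaps do not depend on it. We do not determine the exact order of growth in Theorem \ref{thmB}.
\end{Rema}

\subsection{Context and strategy}
Our starting point is an idea of Boulanger, Guti\'errez-Romo and Lanneau \cite{BGL}, who prove that no regular origami has genus $pq+1$ when $p,q\geq5$ are distinct primes. When the Euler characteristic has few prime factors, the Riemann--Hurwitz formula forces the group to have very large cyclic subgroups. The group then splits as a semidirect product, whose existence is decided by congruences on those primes. We apply this idea to surfaces of Euler characteristic $-pq$.

\subsubsection*{Regular maps}
Related arguments have a long history in the theory of regular maps. Breda d'Azevedo, Nedela and \v{S}ir\'a\v{n} \cite{BNS} used them in Euler characteristic $-p$, and Conder, Poto\v{c}nik and \v{S}ir\'a\v{n} \cite{CPS} and Li and Tian \cite{LT} in Euler characteristics $-p^2$ and $-pq$. We borrow the use of the Gorenstein--Walter theorem from these works.

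\subsubsection*{Minimality}
In all of these settings, the shape of the quotient orbifold is fixed in advance. Here it is arbitrary, and every surface carries many actions. The task is to show that each group that acts also acts on a smaller surface. We do so by moving the branch points of a cyclic normal subgroup. An odd Euler characteristic is a handicap in this competition: if the Sylow $2$-subgroups are not cyclic, it requires an odd number of corners of a particular kind, while an even number is usually cheaper. The actions that survive fill a sparse collection of arithmetic progressions (Theorem \ref{thm:main}), and we avoid all of them by prescribing quadratic characters of $pq(pq+1)$.

\section{Background on actions and groups}

In this section we fix our conventions and collect the standard results that we need. Surfaces with a group action are closed and connected, and actions are faithful. The dihedral group $\D_n$ has order $2n$, and the Klein four-group counts as dihedral.

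\subsection{Basic facts about quotient orbifolds}
We refer to \cite{Singerman,BEGG} for the following material. Let a finite group $G$ act on a surface $S$. The orbifold $S/G$ has two kinds of \emph{singular points}: \emph{cone points}, with stabilizer $\ZZ/N\ZZ$, and \emph{corners}, with stabilizer $\D_n$. The numbers $N,n\geq2$ are their \emph{periods}. The corners cut the boundary into \emph{sides}. If $\chi_0$ is the Euler characteristic of the surface underlying $S/G$, the Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
\mu:=-\frac{\chi(S)}{|G|}=-\chi_0+\sum_{\text{cone points}}\Big(1-\frac1{N_i}\Big)+\sum_{\text{corners}}\frac12\Big(1-\frac1{n_j}\Big).
\end{equation}
We call $\mu$ the \emph{area} of the action, and the summand of a singular point its \emph{weight}. The two smallest positive areas are $1/84$ and $1/48$. They occur only for the triangles with periods $(2,3,7)$ and $(2,3,8)$.

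The orbifold fundamental group $\Gamma$ contains a \emph{rotation} for each singular point and a \emph{reflection} for each side, and it has an orientation character $w\colon\Gamma\to\{\pm1\}$. Actions of $G$ with a given quotient correspond to epimorphisms $\Gamma\to G$ that are injective on the local groups. The surface $S$ is non-orientable if and only if $w$ does not factor through $G$. In that case $\chi_0\leq1$. The underlying surface is then a disc or a projective plane if $\chi_0=1$, and an annulus, a M\"obius band or a Klein bottle if $\chi_0=0$.

For a disc with one cone point and $k$ corners, $\Gamma$ is generated by a rotation $x$ and reflections $c_0,\dots,c_k$, with relations
\[
x^N=c_j^2=(c_{j-1}c_j)^{n_j}=1,\qquad c_k=xc_0x^{-1}.
\]
The case $N=1$ is that of a polygon.

\begin{Notation}
From now on, all actions are on non-orientable surfaces. An action of $G$ is \emph{minimal} if no action of $G$ has smaller area. In that case $\cc(G)=2+\mu|G|$.
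\end{Notation}

Cyclic and dihedral groups act on the projective plane, so they have $\cc=1$. We will often merge singular points by means of the inequality
\begin{equation}\label{eq:merge}
\sum_i\Big(1-\frac1{n_i}\Big)\geq 1-\frac1{\lcm(n_i)}.
\end{equation}
Also, expanding $(1/a-1/N_1)(1/a-1/N_2)\geq0$ gives
\begin{equation}\label{eq:convex}
\frac1{N_1}+\frac1{N_2}\leq\frac1a+\frac1b\qquad\text{if $N_1,N_2\geq a$ and $N_1N_2\geq ab$.}
\end{equation}

\begin{Lem}\label{lem:rotations}
If $\chi_0=1$, the rotations normally generate $G$.
\end{Lem}
\begin{proof}
The normal closure of the rotations in $\Gamma$ is $\ker w$, which maps onto $G$.
\end{proof}

\begin{Lem}\label{lem:twogen}
If $G$ is generated by two elements of orders $N_1,N_2\geq2$, then $G$ has an action of area $1-1/N_1-1/N_2$.
\end{Lem}
\begin{proof}
Use the generators $x,y$ as the rotations at two cone points. If $xy$ has even order, place these points on a disc whose reflection is the involution of $\langle xy\rangle$. Otherwise $xy$ is a square, and we place them on a projective plane. In both cases $\ker w$ maps onto $G$.
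\end{proof}

We call a corner \emph{full} if its stabilizer contains a Sylow $2$-subgroup of $G$. For the next lemma, compare \cite[Lemma 3.2]{CPS}.

\begin{Lem}\label{lem:sylow}
If a prime $\ell$ does not divide $\chi(S)$, then a Sylow $\ell$-subgroup of $G$ fixes a point, so it is cyclic or dihedral. If $\chi(S)$ is odd and the Sylow $2$-subgroups are not cyclic, then the number of full corners is odd.
\end{Lem}
\begin{proof}
Triangulate $S/G$ with the singular points among the vertices. Then $\chi(S)$ is the alternating sum, over the cells of $S/G$, of the indices of their stabilizers. Reduce this sum modulo $\ell$, respectively modulo $2$.
\end{proof}

\subsection{Groups whose Sylow subgroups of odd order are cyclic}
Let $O(G)$ be the largest normal subgroup of odd order of $G$.

\begin{Thm}[Gorenstein--Walter \cite{GW}]\label{thm:GW}
If $G$ has dihedral Sylow $2$-subgroups, then $G/O(G)$ is a $2$-group, the alternating group of degree $7$, or a subgroup of $\mathrm{P\Gamma L}(2,f)$ containing $\PSL(2,f)$, for an odd prime power $f$.
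\end{Thm}

The following description is essentially due to Zassenhaus and Suzuki \cite{Suzuki}. We derive it in the form that we use.

\begin{Prop}\label{prop:structure}
Assume that the Sylow subgroups of odd order of $G$ are cyclic, and that its Sylow $2$-subgroups are cyclic or dihedral. Then
\[
G=A\rtimes Q,\qquad Q=B\times H,
\]
where $A$ and $B$ are cyclic of odd order, the orders of $A$, $B$, $H$ are pairwise coprime, $Q$ centralizes no nontrivial Sylow subgroup of $A$, and $H$ is one of the following:
\begin{enumerate}
\item a cyclic $2$-group, possibly trivial;
\item a dihedral $2$-group;
\item $V\rtimes\ZZ/3^e\ZZ$ or $V\rtimes\D_{3^e}$, where $V$ is a four-group on which the complement acts through a quotient of order $3$ or $6$, respectively;
\item $\PSL(2,f)$ or $\PGL(2,f)$, for a prime $f\geq5$.
\end{enumerate}
\end{Prop}
\begin{proof}
Put $O=O(G)$. Both $O'$ and $O/O'$ are cyclic \cite[Theorem 5.16]{Isaacs}, so $G'$ acts trivially on them. Hence $G''$ centralizes $O$, and so does every $2$-element of $G'$. By Burnside's transfer theorem and Theorem \ref{thm:GW}, $G/O$ is a $2$-group, $\PSL(2,f)$ or $\PGL(2,f)$, with $f$ an odd prime; the other candidates have a noncyclic Sylow subgroup of odd order.

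If $f\geq5$, the last term $L$ of the derived series of $G$ is a perfect central extension of $\PSL(2,f)$ by $L\cap O$. The Schur multiplier has order $2$, so $LO=L\times O$, and $|O|$ is coprime to $|L|$.

Let $U=O$, unless $f=3$, in which case let $U$ be the normal $3$-complement of $O$. Then $U$ is a normal Hall subgroup of $G$, and it has a complement $H$ by the Schur--Zassenhaus theorem. The group $A=U\cap G'$ has the central subgroup $A\cap O'$ with cyclic quotient, so it is abelian, and thus cyclic. It is a Hall subgroup, because a prime with cyclic Sylow subgroups cannot divide both $|G'|$ and $(G:G')$ \cite[Theorem 5.17]{Isaacs}. Since $B=U/A$ is central in $G/A$, we get the decomposition. A Sylow subgroup of $A$ centralized by $Q$ is an abelian direct factor of $G$ contained in $G'$, so it is trivial.

Finally, let $f=3$. A Sylow $2$-subgroup $V$ of $H'$ is a four-group that centralizes $O(H)$, so it is normal in $H$. By the Frattini argument, the normalizer of a Sylow $3$-subgroup is a complement to $V$, and it has the stated form.
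\end{proof}

We also use Dickson's description of $\PSL(2,f)$ and $\PGL(2,f)$, for a prime $f\geq5$ \cite[II.8]{Huppert}. Let $\{e_1,e_2\}$ be $\{(f\pm1)/2\}$ for the first group and $\{f\pm1\}$ for the second, where $e_1$ has the larger $2$-part. The order of every element divides $f$, $e_1$ or $e_2$. The centralizer of an involution of $\PSL(2,f)$ is $\D_{e_1}$, and it contains a Sylow $2$-subgroup. Two distinct subgroups of order $f$ generate $\PSL(2,f)$. Finally, $\D_{(f+1)/2}$ is maximal in $\PSL(2,f)$ for $f\geq11$, and $\D_{f+1}$ is maximal in $\PGL(2,f)$.

When $H$ is $V\rtimes\D_{3^e}$ or $\PGL(2,f)$, we have $(H:H')=2$. We then call an involution, or a side, \emph{inner} if its image in $H$ lies in $H'$, and \emph{outer} otherwise. A corner between an inner and an outer side is \emph{mixed}. Mixed corners have even period, and there is an even number of them. A full corner is mixed, and its period is divisible by $4$.

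\section{Basic facts about minimal actions}

In this section, $G=A\rtimes Q$ is as in Proposition \ref{prop:structure}. For a prime $r$ dividing $|A|$, let $A_r$ be the Sylow $r$-subgroup of $A$. Conjugation gives a nontrivial character $\psi_r\colon Q\to\Aut(A_r)=(\ZZ/|A_r|\ZZ)^\times$, which we also view as a character of $G$.

\subsection{Building cyclic covers}
Let $Q$ act on a surface $Y$, and let $\psi$ be a nontrivial character of $Q$. A side of $Y/Q$ is \emph{negative} if $\psi$ takes the value $-1$ on its reflection. A \emph{negative arc} is a component of the union of the closed negative sides that is not a circle. We set
\begin{equation}\label{eq:h}
h(\psi)=-\chi_0+\#\{\text{cone points with rotation outside }\ker\psi\}+\#\{\text{negative arcs}\}.
\end{equation}
A point of $Y/Q$ is \emph{compatible} with $\psi$ if, on its stabilizer, $\psi$ is $1$ on rotations and $-1$ on reflections. Thus a boundary point is compatible exactly when all sides through it are negative. If $Y=S/A$, these notions can equally be read on $S/G$. Nonsingular points are given period $1$.

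The next lemma rests on a computation in the style of Chevalley and Weil.

\begin{Lem}\label{lem:lift}
We have $h(\psi_r)\geq0$ for every $r$. Moreover:
\begin{enumerate}
\item For each $r$ with $h(\psi_r)=0$, choose a point $y_r\in Y/Q$ compatible with $\psi_r$. Then $G$ has an action whose quotient is obtained from $Y/Q$ by multiplying, for each such $r$, the period of $y_r$ by a divisor of $|A_r|$.
\item Suppose that $G$ acts on $S$ and that $Y=S/A$. A point fixed by a nontrivial element of $A_r$ lies over a point compatible with $\psi_r$. If $h(\psi_r)=0$, then $A_r$ fixes a point.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $\psi=\psi_r$ and $R=\ZZ/|A_r|\ZZ$. As $|Q|$ is invertible in $R$, passing to the $\psi$-eigenspace is exact, and it preserves freeness over $R$. Lift a triangulation of $Y/Q$ to $Y$. The rank of $C_i(Y;R)^\psi$ is the number of $i$-cells of $Y/Q$ with stabilizer in $\ker\psi$, and the alternating sum of these numbers is $-h(\psi)$. Now $H_0(Y;R)^\psi=0$, and $H_2(Y;R)=0$ because $Y$ is non-orientable and $r$ is odd. Hence $h(\psi)$ is the rank of $H_1(Y;R)^\psi$.

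(1) Let $Z_r\subset Y$ be the fiber over $y_r$ if $h(\psi)=0$, and let $Z_r$ be empty otherwise. The module $H_2(Y,Y\setminus Z_r;R)$ embeds in $H_1(Y\setminus Z_r;R)$, and in the first case its $\psi$-eigenspace is nonzero by compatibility. In both cases we obtain an equivariant epimorphism $H_1(Y\setminus Z_r;R)\to A_r$. Together, these define a connected branched cover of $Y$ with deck group $A$, to which $Q$ lifts. The group of lifts is $G$, by the Schur--Zassenhaus theorem. The cover has odd degree, so it is non-orientable.

(2) In a point stabilizer, rotations centralize the rotation subgroup and reflections invert it. Since $\psi$ has order prime to $r$, this gives compatibility. If $A_r$ fixes no point, the intermediate cover of $Y$ of degree $r$ is unbranched, so $H_1(Y;R)^\psi\neq0$.
\end{proof}

\begin{Cor}\label{cor:minimal}
Consider a minimal action of $G$. If $h(\psi_r)>0$, then $A_r$ acts freely. If $h(\psi_r)=0$, then $r$ divides the period of exactly one singular point. This point is compatible with $\psi_r$, and its period is divisible by $|A_r|$.
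\end{Cor}
\begin{proof}
Apply part (1) of the lemma to $Y=S/A$, with the points $y_r$ provided by part (2). Each new period divides the old one, so they are equal by minimality.
\end{proof}

\begin{Notation}
We say that $r$ is \emph{free} in the first case, and \emph{branched} at the singular point in the second. We write $u$ for the product of the $|A_r|$ over the free primes. It divides $\chi(S)$.
\end{Notation}

\begin{Cor}\label{cor:active}
Suppose that $\psi_r$ is trivial on all involutions. Call a cone point \emph{$r$-active} if its rotation $x$ satisfies $\psi_r(x)\neq1$ or $A_r\leq\langle x\rangle$. Every action of $G$ has at least $1+\chi_0$ such points, and their periods are at least $3$.
\end{Cor}
\begin{proof}
No side is negative, so $h(\psi_r)+\chi_0$ cone points satisfy $\psi_r(x)\neq1$. If $h(\psi_r)=0$, Lemma \ref{lem:lift}(2) gives one more active cone point.
\end{proof}

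\subsection{Generating pairs}
For $x\in Q$, we define
\[
\nu(x)=\ord(x)\prod_{\psi_r(x)=1}|A_r|.
\]

\begin{Lem}\label{lem:nu}
If $Q=\langle x,y\rangle$, then $G$ is generated by two elements of orders $\nu(x)$ and $\nu(y)$.
\end{Lem}
\begin{proof}
Let $\alpha$ generate the product of the $A_r$ with $\psi_r(y)\neq1$, and let $\alpha'$ generate the product of the others. No $\psi_r$ is trivial on both $x$ and $y$, so $\alpha x$ and $\alpha'y$ have orders $\nu(x)$ and $\nu(y)$. The group that they generate maps onto $Q$. In $A_r\rtimes\Aut(A_r)$, the commutator of their images generates $A_r$. Thus the order of this group is divisible by every $|A_r|$.
\end{proof}

A noncyclic $H$ in Proposition \ref{prop:structure} is generated by an involution $c$ and one more element. We can take for $c$ either standard generator when $H$ is dihedral, an outer involution when $H$ is $V\rtimes\D_{3^e}$ or $\PGL(2,f)$, and any involution otherwise. As $|B|$ and $|H|$ are coprime, $Q$ is also generated by $c$ and one more element. Lemmas \ref{lem:twogen} and \ref{lem:nu} now give:

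\begin{Cor}\label{cor:bounds}
A minimal action of $G$ has $\mu<1$. If $H$ is noncyclic and such an involution $c$ inverts $A$, then $\mu<1/2$.
\end{Cor}

\section{Minimal actions in genus \texorpdfstring{$pq+2$}{pq+2}}

In this section we prove the result on which the existence of gaps rests. Recall that a positive integer is \emph{powerful} if it is divisible by the square of each of its prime factors.

\begin{Thm}\label{thm:main}
Let $p\neq q$ be primes with $p\equiv q\equiv11\pmod{12}$ and $m=pq\equiv1\pmod 8$. Let $G$ be a group with $\cc(G)=m+2$, and assume that
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{neither $p^2$ nor $q^2$ divides $|G|$, and every nonabelian composition factor of $G$ has order coprime to $m$.}
\end{equation}
Then, possibly after exchanging $p$ and $q$, one of the following holds, where all parameters are positive integers:
\begin{enumerate}[label=(\roman*)]
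\item $m=(2ab-a-b)Tn-ab$, where $T\geq4$ is a power of $2$, and $a,b<T$ are odd with $ab>1$;
\item $m=(a-1)Wn-a$, where $W$ is powerful and $a$ is odd with $5\leq a\leq W$;
\item $\gcd(p-1,q+4)>1$;
\item $dq=abn-a-bn$, where $d=\gcd(a,b)=\gcd(a,bn)$ is odd, every prime factor of $d$ divides $p-1$, neither $a$ nor $b$ is coprime to $p-1$, and $\lcm(a,b)=kWL$ with $W$ powerful, $k\leq W$ and $L\mid p-1$.
\end{enumerate}
\end{Thm}

Fix a minimal action of $G$, of area $\mu=m/|G|$. By Lemma \ref{lem:sylow} and \eqref{eq:star}, Proposition \ref{prop:structure} applies. Note that $m\equiv1\pmod{24}$, that $m\geq 11\cdot59$, and that $u\in\{1,p,q,pq\}$. We treat the four types of $H$ in turn.

\subsection{\texorpdfstring{$H$}{H} is cyclic}
Here $Q$ is cyclic. Since $G$ is neither cyclic nor dihedral, $A\neq1$ and $|Q|>2$. Let $z$ be the involution of $Q$, if there is one. All reflections map to $z$, so there are no negative arcs. Corners have odd period, so they have weight at least $1/3$ and their rotations are trivial in $Q$. If $\chi_0=1$, the rotations at the cone points generate $Q$ by Lemma \ref{lem:rotations}.

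\begin{Lem}\label{lem:twocones}
There are generators $x,y$ of $Q$ with $\mu=1-1/\nu(x)-1/\nu(y)$.
\end{Lem}
\begin{proof}
It suffices to show that $\chi_0=1$ and that the singular set consists of two cone points. Indeed, if $x,y\in Q$ are the images of their rotations, their periods are then $\nu(x)$ and $\nu(y)$ by Corollary \ref{cor:minimal}.

\smallskip\noindent\underline{Case 1:} $z$ exists and inverts $A$. Let $Q$ rotate the projective plane, and branch $A$ at a boundary point of the quotient disc. By Lemma \ref{lem:lift},
\[
\mu\leq\mu_0:=\frac12-\frac1{|Q|}-\frac1{2|A|}.
\]
Equality would give $m+1=(|A|-1)(|Q|/2-1)$. This is a multiple of $4$: either both factors are even, or $z$ is a square and every prime factor of $|A|$ is $1$ modulo $4$. Hence $\mu<\mu_0$.

As $\mu<1/2$, either $\chi_0=0$ and there is no cone point, or $\chi_0=1$ and there are one or two. Unless there are two, every $r$ is branched at a corner, and \eqref{eq:merge} gives $\mu\geq\mu_0$. So there are two. One of them has period at least $3$, and a corner would give $\mu\geq1/6+1/3$, which is too large.

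\smallskip\noindent\underline{Case 2:} some $\psi_r$ is trivial on all involutions. Recall that $\mu<1$. Suppose that $\chi_0=0$. Corollary \ref{cor:active} gives a cone point of period $N\geq3$, and there is no room for another singular point. If $x\in Q$ is its rotation, then $N=\nu(x)$. Pairing $x$ with a generator of $Q$ in Lemma \ref{lem:nu} gives an area less than $1-1/N=\mu$, a contradiction.

Thus $\chi_0=1$, and there are two cone points of periods $N_1,N_2\geq3$, with rotations $x,y\in Q$. Any other cone point has period $2$. For every prime $r'$ such that $\psi_{r'}$ is trivial on involutions, both points must then be $r'$-active. Suppose that there is a further singular point, so that $z$ exists.

If $z\in\langle x,y\rangle$, say $z\in\langle y\rangle$, then $Q=\langle x,y\rangle$, and $\nu(y)\leq N_2$ by the remark on active points. We get an action of area less than $1-1/N_2$, whereas $\mu\geq4/3-1/N_1-1/N_2\geq1-1/N_2$.

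Otherwise there is a cone point of period $2$, we have $Q=\langle x,yz\rangle$, and $\nu(yz)\leq2N_2$ for the same reason. We get an area less than $1-1/(2N_2)$, whereas $\mu\geq3/2-1/N_1-1/N_2\geq1-1/(2N_2)$. Both cases contradict minimality.
\end{proof}

\begin{Prop}
If $H$ is cyclic, then (ii) or (iv) holds.
\end{Prop}
\begin{proof}
Take $x,y$ as in Lemma \ref{lem:twocones}. This pair maximizes $1/\nu(x)+1/\nu(y)$ among the generating pairs of $Q$. A prime $r$ is free exactly when $\psi_r(x)$ and $\psi_r(y)$ are both nontrivial. Hence $|G|=u\lcm(\nu(x),\nu(y))$ and
\begin{equation}\label{eq:mu}
\frac mu=\frac{\nu(x)\nu(y)-\nu(x)-\nu(y)}{d},\qquad d=\gcd(\nu(x),\nu(y)).
\end{equation}

Let $Q_\ell$ be a Sylow subgroup of $Q$. It lies in $\langle x\rangle$ or in $\langle y\rangle$, say in $\langle y\rangle$. We can then change the $\ell$-component of $x$ at will, and this cannot decrease $\nu(x)$. We do so in two ways.

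First, let $A(\ell)$ be the product of the $|A_r|$ over the branched primes $r$ with $\psi_r(Q_\ell)\neq1$. It divides $\nu(x)$. Making the $\ell$-component of $x$ a generator of $Q_\ell$ multiplies $\nu(x)$ by at most $|Q_\ell|/A(\ell)$. Since $\ell\mid r-1$ for these primes $r$, we obtain
\begin{equation}\label{eq:Al}
A(\ell)\leq|Q_\ell|,\qquad\text{and }A(\ell)=1\text{ if }|Q_\ell|=\ell.
\end{equation}

Second, note that $d=\gcd(\ord(x),\ord(y))$, and suppose that $\ell\mid d$. Deleting the $\ell$-component of $x$ decreases $\ord(x)$, so some $\psi_r$ is nontrivial on this component. Then $r$ is free and $\ell\mid r-1$. If $\ell=2$, then $\psi_r(Q_2)=\{\pm1\}$ because $r\equiv3\pmod4$. So $Q_2$ also lies in $\langle x\rangle$, and the right-hand side of \eqref{eq:mu} is even, which is absurd. Therefore $d$ is odd, and each of its prime factors divides $r-1$ for a free prime $r$.

Among the $Q_\ell$ that act nontrivially on $A$, let $L$ be the product of the orders that are prime, and let $W$ be the product of the other orders. Then $W$ is powerful. By \eqref{eq:Al}, $k=|A|/u$ is at most $W$, and each prime factor of $L$ divides $r-1$ for a free prime $r$.

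\smallskip\noindent\underline{Case 1:} $u=1$. Then $d=1$ and $\nu(x)\nu(y)=|A||Q|$. Each $A_r$ with $\psi_r(x)\neq1$ contributes to some $A(\ell)$ with $Q_\ell\leq\langle x\rangle$, so \eqref{eq:Al} gives $\nu(x)\geq|A|$. Likewise $\nu(y)\geq|A|$. By \eqref{eq:convex}, the pair formed by the identity and a generator of $Q$ is also optimal. Thus $m=(a-1)|Q|-a$, where $a=|A|\leq W$ and $W$ divides $|Q|$. If $a=3$, then $Q_2$ acts nontrivially, so $4\mid W$ and $m\equiv5\pmod8$. Hence $a\geq5$, and (ii) holds.

\smallskip\noindent\underline{Case 2:} $u$ is prime, say $u=p$. Let $n=|Q|/(WL)$ be the product of the orders of the $Q_\ell$ that centralize $A$. It is coprime to $d$. Write $\nu(x)=an_1$ and $\nu(y)=bn_2$, with $n_1n_2=n$ and $ab$ coprime to $n$, and say $a\leq b$. By \eqref{eq:convex}, the pair stays optimal if we move all these central components to $y$. So we may assume that $\nu(x)=a$ and $\nu(y)=bn$. We have $\lcm(a,b)=kWL$. As $\psi_p(x)$ and $\psi_p(y)$ are nontrivial, both $a$ and $b$ share a factor with $p-1$. This is (iv).

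\smallskip\noindent\underline{Case 3:} $u=pq$. A positive value of $1-1/\nu(x)-1/\nu(y)$ is at least $1/6$, so $\lcm(\nu(x),\nu(y))=1/\mu\leq6$. The solutions of \eqref{eq:mu} with $d$ odd are then $\{2,3\}$ and $\{3,3\}$. An element of order $3$ thus acts nontrivially on $A_p$, although $3\nmid p-1$.
\end{proof}

\subsection{\texorpdfstring{$H$}{H} is dihedral}
Write $H=\langle s,t\rangle$, where $s,t$ are involutions and $st$ has order $T\geq2$, and put $z=(st)^{T/2}$. We label each side $s$, $t$ or $z$, according to the conjugacy class of its reflection in $H$. A corner at which the label changes has even period. If $T=2$, these are exactly the full corners. If $T\geq4$, the full corners are those of type $st$, and their periods are divisible by $T$.

On a boundary component, the numbers $i$, $j$, $k$ of corners of types $st$, $sz$, $tz$ have the same parity. By Lemma \ref{lem:sylow}, they are all odd on some component. Hence the total weight of the corners is
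\begin{equation}\label{eq:E}
1-\frac1{2T}+E,\qquad\text{with }E\geq0.
\end{equation}
If some $\psi_r$ were trivial on $H$, Corollary \ref{cor:active} would give $\mu\geq1/3+3/4>1$. Thus $|A|=abc$, where $a$, $b$, $c$ collect the primes $r$ for which $(\psi_r(s),\psi_r(t))$ is $(-1,1)$, $(1,-1)$, $(-1,-1)$, respectively.

We will use the action of $H$ on the projective plane. Its quotient is a triangle with sides $s$, $t$, $z$ and periods $T$, $2$, $2$.

\begin{Lem}
If $T=2$, then $B\neq1$.
\end{Lem}
\begin{proof}
Suppose that $B=1$. Each nontrivial character of $H$ is compatible with one corner of the triangle. By Lemma \ref{lem:lift},
\[
4\mu\leq2-\frac1a-\frac1b-\frac1c.
\]
Conversely, let $e_y$ be the ramification index of $S\to Y=S/A$ over $y$. We have $4\mu=b_1(Y)-1+\sum_{y\in Y}(1-1/e_y)$. By the computation in Lemma \ref{lem:lift}, $b_1(Y)$ is at least the sum of the $h(\psi)$ over the three nontrivial characters. An $H$-orbit of $n$ points is compatible with at most $n$ of them. Therefore
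\[
4\mu\geq-1+\sum_{\psi\neq1}\Big(h(\psi)+\sum_{\text{orbits compatible with }\psi}\Big(1-\frac1{e_y}\Big)\Big).
\]
By Lemma \ref{lem:lift}(2) and \eqref{eq:merge}, the three summands are at least $1-1/a$, $1-1/b$ and $1-1/c$. So equality holds above, and $m=2abc-ab-bc-ca\equiv3\pmod4$, a contradiction.
\end{proof}

\begin{Prop}
If $T=2$, then (iii) holds.
\end{Prop}
\begin{proof}
The group $Q$ has an action whose quotient is the triangle with sides $s,t,z$ and one cone point, whose rotation generates $B$. Each $\psi_r$ has one negative arc, so either $h(\psi_r)>0$ or the cone point is compatible with $\psi_r$. Lemma \ref{lem:lift} gives $\mu<3/4$.

By \eqref{eq:E}, $S/G$ is therefore a disc with at most one cone point. As $B\neq1$, there is exactly one. Let $x$ be its rotation, $N$ its period, and $N'\geq3$ the odd part of $N$. The corners weigh less than $3/4+1/N\leq13/12$ in total. A corner of odd period, or two more of even period, would violate this bound. So there are three corners. Raising a period from $2$ to at least $6$ adds at least $1/6$. Hence the periods are $2$, $2$, $2l$ with $l$ odd, and $l>1$ only if $N=3$ or $(N,l)=(5,3)$.

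Now $r$ is free exactly when $\psi_r(x)\neq1$. We have $|G|=4lN'u$ and $\mu=1-1/N-1/(4l)$.

If $N$ is even, then $m/u=3N'-2$. This number exceeds $1$ and is $1$ modulo $3$, so $u=1$. Every $\psi_r$ is then trivial on the involution of $\langle x\rangle$, so one of $s,t$ inverts $A$. Corollary \ref{cor:bounds} gives $\mu<1/2$, whereas $\mu\geq3/4-1/6$.

So $N$ is odd, and $m/u$ equals $3N-4$ (if $l=1$), $8l-3$ (if $N=3$), or $43$. None of these is $1$ modulo $24$, so we may assume that $u=p$ and $m/u=q$. Since $\psi_p(x)\neq1$, we have $\gcd(N,p-1)>1$, and thus $N\neq3$. Also $q\neq43$. Hence $q+4=3N$, which gives (iii).
\end{proof}

\begin{Prop}
If $T\geq4$, then (i) holds.
\end{Prop}
\begin{proof}
Here $\psi_r(z)=1$ for every $r$. Put $C=Tc$, and let $a_0\mid a$ and $b_0\mid b$ collect the primes $r$ for which $\psi_r$ is trivial on $B$.

We first build a competing action with two full corners. Let $\beta$ generate $B$. The group $Q$ acts with quotient a disc having one cone point, with rotation $s\beta$, and two sides $s$ and $t$. The surface is non-orientable, since $s$ is both a reflection and a power of a rotation. The primes of $ab/b_0$ have $h(\psi_r)=1$. We branch $b_0$ at the cone point and $c$ at a corner. Doing the same with $s$ and $t$ exchanged, we get
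\begin{equation}\label{eq:competitor}
\mu\leq1-\frac1{2T}-\frac1{2C}-\frac1M,\qquad M=2|B|\min(a_0,b_0).
\end{equation}
By \eqref{eq:E}, $S/G$ is a disc with at most one cone point. Let $x$ be its rotation and $N$ its period, with $x=1$ and $N=1$ if there is none. The $B$-component of $x$ generates $B$, and
\begin{equation}\label{eq:budget}
\mu=1-\frac1{2T}-\frac1N+E,\qquad E<\frac1N-\frac1M.
\end{equation}
The primes of $a$ have $(i+j)/2$ negative arcs, and the only corners compatible with them have type $ss$. The primes of $b$ have $(i+k)/2$ negative arcs, and the compatible corners have type $tt$. We will also use the following observation:
\begin{equation}\label{eq:obs}
\text{if $a,b>1$ and all primes of $ab$ are free, then $\mu\leq1/8$.}
\end{equation}
Indeed, in that case $ab=m$ and $|G|\geq8m$.

\smallskip\noindent\underline{Case 1:} $N\geq3$. Then $\mu\geq7/8-1/3>1/2$, so $a,b>1$ by Corollary \ref{cor:bounds}. Moreover $N<M$ and $E<1/3$. Hence $i=j=k=1$, and no prime of $ab$ is branched at a corner. Such a prime $r$ is branched at the cone point exactly when $\psi_r(x)=1$. By \eqref{eq:obs}, this happens for some $r$, say for $r\mid b$. Then $r\mid b_0$, and all primes of $b_0$ are branched at the cone point. So $|B|b_0\ord(\xi)$ divides $N$, where $\xi$ is the $H$-component of $x$. As $N<M$, we get $\xi=1$. Then $a_0$ also divides $N$, and $N\geq|B|a_0b_0\geq3|B|a_0>M$, a contradiction.

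\smallskip
In the remaining cases $B=1$, so $M=2\min(a,b)$.

\smallskip\noindent\underline{Case 2:} $N=2$. By symmetry, we may assume that $x$ has label $s$ or $z$. As $E<1/2$, we have $i=j=k=1$. So the primes of $b$ have $h(\psi_r)=0$, and they are branched at corners of type $tt$. By \eqref{eq:merge}, $E\geq1/2-1/(2b)$, which contradicts \eqref{eq:budget}.

\smallskip\noindent\underline{Case 3:} $N=1$. If $i\geq3$, then $E\geq3/4$, so $a,b>1$ by \eqref{eq:budget}. All primes of $ab$ are free and $\mu\geq5/8$, contradicting \eqref{eq:obs}. So $i=1$. If $j\geq3$, then $k=1$ because $E<1$. The primes of $b$ are then branched, and $E\geq1/2+(1/2-1/(2b))$, which contradicts \eqref{eq:budget}. By symmetry, $i=j=k=1$.

Thus every prime is branched. Write $c=c_1c_2c_3$, according to whether the primes are branched at corners of type $ss$, $st$ or $tt$. By \eqref{eq:merge},
\[
\mu\geq1-\frac12\Big(\frac1{ac_1}+\frac1{Tc_2}+\frac1{bc_3}\Big).
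\]
For every factorization of $c$ into three coprime factors, Lemma \ref{lem:lift} applied to the projective plane gives an action of at most this area. By \eqref{eq:merge}, the right-hand side is smallest when all of $c$ is attached to the largest of $a$, $T$, $b$. So $\mu$ equals this smallest value. If the largest number were $a$ or $b$, this value would violate \eqref{eq:competitor}. Hence $a,b<T$ and
\[
m=2abC\Big(1-\frac1{2a}-\frac1{2b}-\frac1{2C}\Big)=(2ab-a-b)Tc-ab.
\]
Finally, $ab>1$ because $m>0$.
\end{proof}

\subsection{\texorpdfstring{$H$}{H} is \texorpdfstring{$V\rtimes\ZZ/3^e\ZZ$ or $V\rtimes\D_{3^e}$}{of the third type}}
We show that neither group occurs. By Lemma \ref{lem:sylow}, there is a full corner.

\begin{Lem}
We have $H\neq V\rtimes\ZZ/3^e\ZZ$.
\end{Lem}
\begin{proof}
Otherwise $G=V\rtimes K$, with $|K|$ odd. Suppose first that $A=1$, so that $K$ is cyclic of order $n$ divisible by $3$. A generator of $K$ and an involution of $V$ define an action whose quotient is a disc with a cone point of period $n$ and a corner of period $2$. Its area is $1/4-1/n$. Hence $S/G$ is a disc, the rotations at its cone points generate $G/V$, and \eqref{eq:merge} gives $\mu\geq1/4-1/n$. So $m=n-4\equiv2\pmod3$, a contradiction.

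Suppose now that $A\neq1$. Let $K=\langle x,y\rangle$, where $y$ acts nontrivially on $V$, and let $1\neq v\in V$. The only complement of $V$ containing $y$ is $K$, so $G=\langle xv,y\rangle$. Thus any generating pair of $K$ lifts to one of $G$, at the cost of doubling at most one of the two orders.

By Corollary \ref{cor:active} and the bound $\mu<1$, there are two possibilities. If $\chi_0=0$, there is one cone point, of period $3$, and $\mu\geq11/12$. Then $K$ is generated by an element of order $3$ and one more element, so Lemma \ref{lem:twogen} gives an area less than $5/6$. If $\chi_0=1$, there are exactly two cone points, of periods $N_1,N_2\geq3$, and $\mu\geq5/4-1/N_1-1/N_2$. Their rotations generate $K\simeq G/V$, so Lemma \ref{lem:twogen} gives an area of at most $7/6-1/N_1-1/N_2$. Both contradict minimality.
\end{proof}

\begin{Lem}
We have $H\neq V\rtimes\D_{3^e}$.
\end{Lem}
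\begin{proof}
Otherwise there are two mixed corners, of total weight at least $5/8$. If some $\psi_r$ were trivial on $H$, the $r$-active cone points would have period at least $5$, and we would get $\mu\geq3/5+5/8>1$. So outer involutions invert $A$, and $\mu<1/2$. In particular, $S/G$ is a disc.

Suppose that $B\neq1$. Some cone point has a period $N$ divisible by a prime factor of $|B|$, which is at least $5$. From $\mu<1/2$ we get $N\in\{5,7\}$, and the two corners are the only other singular points. Then $H$ is generated by two involutions, which is false.

So $G=V\rtimes\D_n$, with $n=3^e|A|$. Two generating reflections of $\D_n$ and the involution of $V$ fixed by one of them define an action with quotient the triangle $(2,4,n)$. It is non-orientable since $V\leq G'$, and it has area $1/8-1/(2n)$. Hence $\mu<1/8$, so $S/G$ is a triangle with no cone point. Its outer sides generate $G/V$, so there are two of them, and they meet at a corner of period at least $n$. Thus $\mu=1/8-1/(2n)$ and $m=n-4\equiv2\pmod3$, a contradiction.
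\end{proof}

\subsection{\texorpdfstring{$H$}{H} is not solvable}
We start with the competing actions. The next lemma does not use the hypotheses of Theorem \ref{thm:main}.

\begin{Lem}\label{lem:PSL}
Let $G$ be $\PSL(2,f)$ with $f\geq11$, or let $G=A\rtimes\PGL(2,f)$ be as in Proposition \ref{prop:structure}, with $B=1$ and $f\geq5$. Then $G$ has an action of area less than $1/4$ if $f\geq7$, and less than $7/24$ if $f=5$.
\end{Lem}
\begin{proof}
Let $f\geq7$, and let $c_0,c_1$ be involutions generating the maximal subgroup $D=\D_{(f+1)/2}$ of $\PSL(2,f)$, or $D=\D_{f+1}$ of $\PGL(2,f)$. In the second case we take $c_0$ inner and $c_1$ outer. The centralizer of $c_0$ in $D$ has order at most $4$, while its centralizer in $H$ is $\D_{e_1}$. The latter contains at least seven involutions in the first case, and at least four outer involutions in the second. So there is an involution $c_2\notin D$ commuting with $c_0$, which we take outer in the second case. Then $c_0,c_1,c_2$ generate $H$ and define a triangle with a corner of period $2$.

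For $f=5$, identify $\PGL(2,5)$ with the symmetric group, and take $c_0=(23)(45)$, $c_1=(12)$, $c_2=(34)$. The two mixed corners have periods $6$ and $4$.

In all cases $c_0\in H'$, so the surface is non-orientable. We branch $A$ at the corner between $c_1$ and $c_2$, and the bounds follow from \eqref{eq:RH}.
\end{proof}

The following lemma completes the proof of Theorem \ref{thm:main}.

\begin{Lem}
The group $H$ is neither $\PSL(2,f)$ nor $\PGL(2,f)$ with $f\geq5$.
\end{Lem}
\begin{proof}
Suppose otherwise. By \eqref{eq:star} and Lemma \ref{lem:sylow}, every Sylow subgroup of $H$ fixes a point. So there are a singular point with period divisible by $f$, a full corner, and a singular point with period divisible by an odd prime factor of $e_2$. We call these three points \emph{special}. The images in $H$ of their rotations have orders dividing $f$, $e_1$ and $e_2$, respectively, so the points are distinct. Their weights are at least $2/5$, $1/4$ and $1/3$.

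Let $\kappa$ be the number of cone points whose period shares a prime factor with $|A||B|$. Such a point has weight at least $4/5$, and at least $14/15$ if it is special. Therefore
\[
\mu\geq\frac{59}{60}-\chi_0+\frac{8\kappa}{15}.
\]
If some $\psi_r$ were trivial on $H$, then $\kappa\geq1+\chi_0$ by Corollary \ref{cor:active}, and $\mu>1$. So $A=1$ if $H$ is simple, and outer involutions invert $A$ otherwise. Hence $\mu<1/2$, which forces $\chi_0=1$ and $\kappa=0$. Rotations at corners are trivial in $B$, so $B=1$ by Lemma \ref{lem:rotations}. As $|G|>2m$, the group $G$ is not $\PSL(2,5)$, $\PSL(2,7)$ or $\PGL(2,5)$. In particular, Lemma \ref{lem:PSL} applies.

Suppose that there is a fourth singular point, or that a special point is a cone point. Then $\mu\geq-1+3/7+1/4+1/3+1/4>1/4$ if $f\geq7$, and $\mu\geq-1+2/5+3/8+1/3+1/4>7/24$ if $f=5$. So $S/G$ is a triangle whose corners are the special points. Their periods are multiples of $f$, $e_1$ and $e_2$: all Sylow subgroups of $H$ fix points, and for $\PGL(2,f)$ the third corner is mixed. If $f\geq7$, we get
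\[
\mu\geq\frac12\Big(1-\frac1f-\frac1{e_1}-\frac1{e_2}\Big)>\frac14,
\]
the extreme cases being $(11,6,5)$ and $(7,8,6)$. This contradicts Lemma \ref{lem:PSL}.

If $f=5$, the two sides at the first corner are inner, since a product of two transpositions does not have order $5$. So there is exactly one outer side. For any $r$ we would have $h(\psi_r)=0$ and no compatible corner. Thus $A=1$ and $G=\PGL(2,5)$, which was excluded.
\end{proof}

\section{Infinite families of gaps}

Let $\calS(x)$ be the set of ordered pairs of distinct primes $p,q>x^{2/5}$ with $pq\leq x$. By the prime number theorem in arithmetic progressions, $|\calS(x)|\asymp x/\log x$, and these pairs equidistribute among the pairs of invertible classes to any fixed modulus. The lower bound in Theorem \ref{thmB} therefore follows from:

\begin{Thm}\label{thm:lower}
There is $\delta>0$ such that, for all large $x$, the integer $pq+2$ is a gap for at least $\delta|\calS(x)|$ pairs $(p,q)\in\calS(x)$.
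\end{Thm}

\subsection{The condition on Sylow subgroups}

\begin{Lem}\label{lem:psquare}
Let $p,q$ be odd primes with $q<p^2-p-1$. If a group of order $p^2$ acts on a surface of Euler characteristic $-pq$, then $q=(p-1)j+i$ for some integers $-1\leq i\leq j$.
\end{Lem}
\begin{proof}
The quotient has no boundary. Put $i=-\chi_0\geq-1$, and let $k$ and $l$ be the numbers of cone points of periods $p$ and $p^2$. Then $pq=p^2i+(p^2-p)k+(p^2-1)l$. So $p\mid l$, and the bound on $q$ gives $l=0$. Take $j=i+k$.
\end{proof}

\begin{Lem}\label{lem:generic}
For all but $O(x^{4/5})$ pairs $(p,q)\in\calS(x)$, every group acting on a surface of Euler characteristic $-pq$ satisfies \eqref{eq:star}.
\end{Lem}
\begin{proof}
We have $q<p^{3/2}$, so Lemma \ref{lem:psquare} applies. For each $p$, it excludes $O(1+x^2/p^4)$ values of $q\leq x/p$. Summing over $x^{2/5}<p<x^{3/5}$ gives $O(x^{4/5})$ pairs, and the same holds with $p$ and $q$ exchanged. For the other pairs, Proposition \ref{prop:structure} applies. A group $\PSL(2,f)$ of order divisible by $p$ or $q$ has $f>x^{2/5}$. For large $x$, its order exceeds $84x$, which is an upper bound for $|G|$.
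\end{proof}

\subsection{Counting the exceptional progressions}
In each alternative of Theorem \ref{thm:main}, we fix all parameters except $n$. In (iii), we fix a prime $\ell$ dividing $\gcd(p-1,q+4)$. The pairs $(p,q)$ satisfying the resulting condition form a \emph{family}, and so do the exchanged pairs. To each family we attach integers $\alpha$ and $L$ as follows:
\[
\begin{array}{c|c|c|c|c}
&\text{(i)}&\text{(ii)}&\text{(iii)}&\text{(iv)}\\ \hline
\alpha&(2ab-a-b)T&(a-1)W&\ell&(a-1)b/d\\
L&1&1&\ell&L
\end{array}
\]
In (i) and (ii), $pq$ lies in a fixed class modulo $\alpha$ and $pq\geq\alpha/6$. In (iii) and (iv), $q$ lies in a fixed class modulo $\alpha$, $q\geq\alpha/6$, and $p\equiv1\pmod L$. We call $\lambda=L\alpha$ the \emph{level} of the family.

\begin{Lem}\label{lem:sum}
The sum of $\lambda^{-7/8}$ over all families converges. A family of level $\lambda$ contains $O(\lambda^{-7/8}x/\log x)$ pairs of $\calS(x)$, with an absolute implied constant.
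\end{Lem}
\begin{proof}
The series $\sum W^{-\sigma}$ over powerful numbers converges for $\sigma>1/2$. In (i) we have $\lambda\asymp abT$, and the sum is $O(\sum_TT^{-5/8})$. In (ii) it is $O(\sum_WW^{-3/4})$, and in (iii) it is $O(\sum_\ell\ell^{-7/4})$. In (iv) we have $\lambda\asymp kWL^2$, and each triple $(k,W,L)$ accounts for $O((kWL)^{1/16})$ pairs $(a,b)$ by the divisor bound. So the sum is $O(\sum_{W,L}W^{-5/8}L^{-27/16})$.

If $\lambda\leq x^{1/10}$, the Brun--Titchmarsh inequality bounds the number of pairs by
\[
O\Bigg(\sum_{\substack{x^{2/5}<p<x^{3/5}\\ p\equiv1\ (\mathrm{mod}\ L)}}\frac{x}{p\,\varphi(\alpha)\log x}\Bigg)=O\Big(\frac{x}{\varphi(L)\varphi(\alpha)\log x}\Big).
\]
If $\lambda>x^{1/10}$, we ignore primality. In (i) and (ii) there are $O(x/\lambda)$ values of $pq$. In (iii) and (iv) we have $p=1+Li$ with $i\geq1$, and each $i$ allows $O(x/(\lambda i))$ values of $q$. This gives $O(x\log x/\lambda)$ pairs. All of these bounds are $O(\lambda^{-7/8}x/\log x)$.
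\end{proof}

For $y\geq3$, let $\calS_y(x)$ consist of the pairs in $\calS(x)$ such that $p\equiv q\equiv7\pmod8$ and, for every odd prime $\ell\leq y$,
\begin{equation}\label{eq:local}
p,q\not\equiv1\pmod\ell\qquad\text{and}\qquad\Big(\frac{pq(pq+1)}{\ell}\Big)=-1.
\end{equation}
For $\ell=3$, this says that $p\equiv q\equiv2\pmod3$. So these pairs satisfy the congruences in Theorem \ref{thm:main}. For $\ell\geq5$, there are $(\ell-1)/2$ admissible classes for $pq$, and each allows at least $\ell-3$ classes for $p$. Thus \eqref{eq:local} always retains at least a quarter of the pairs of invertible classes modulo $\ell$.

\begin{Lem}\label{lem:kill}
For each family there is $y_0$ such that the family is disjoint from $\calS_y(x)$ for all $y\geq y_0$ and all $x$.
\end{Lem}
\begin{proof}
In (iii) and (iv), $p-1$ has an odd prime factor that is bounded in terms of the family. For (iv), this holds because one of $a,b$ is odd. This contradicts \eqref{eq:local} for large $y$.

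In (ii), $a-1\geq4$ divides $m+1\equiv2\pmod8$. So $a-1$ has an odd prime factor $\ell$, and $\ell\mid m+1$, which again contradicts \eqref{eq:local}.

In (i), we have $ab\equiv-m\equiv3\pmod4$, so $\Delta=2ab-a-b\equiv2\pmod4$. If $\Delta=2$, then $ab=3$ and $m\equiv5\pmod8$. Hence $\Delta$ has an odd prime factor $\ell$. Modulo $\ell$, we have $m\equiv-ab$ and $2ab\equiv a+b$, so
\[
4m(m+1)\equiv(2ab)^2-4ab\equiv(a-b)^2.
\]
This contradicts \eqref{eq:local} once $y\geq\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
For a family $\calF$ of level $\lambda$, put
\[
\delta_y(\calF)=\limsup_{x\to\infty}\frac{|\calF\cap\calS_y(x)|}{|\calS_y(x)|}.
\]
By equidistribution and the Chinese remainder theorem, the conditions defining $\calS_y(x)$ at primes not dividing $\lambda$ are independent of the congruences modulo $L$ and $\alpha$. Hence, if $\lambda$ has $\omega(\lambda)$ distinct prime factors,
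\[
\delta_y(\calF)\leq\frac{16\cdot4^{\omega(\lambda)}}{\varphi(L)\varphi(\alpha)}\ll\lambda^{-7/8},
\]
uniformly in $y$. By Lemmas \ref{lem:sum} and \ref{lem:kill}, $\sum_\calF\delta_y(\calF)$ tends to $0$ as $y\to\infty$. Fix $y$ such that this sum is less than $1/2$.

For this $y$, we have $|\calS_y(x)|\gg x/\log x$. The uniform bound of Lemma \ref{lem:sum} lets us pass to the upper limit term by term. So, for large $x$, fewer than half of the pairs in $\calS_y(x)$ lie in some family. By Lemma \ref{lem:generic} and Theorem \ref{thm:main}, $pq+2$ is a gap for all but $O(x^{4/5})$ of the other pairs. \qed

\section{The gap \texorpdfstring{$3843$}{3843}}

We now apply Theorem \ref{thm:main} to $m=3841=23\cdot167$. Both primes are $23$ modulo $24$.

\begin{Thm}\label{thm:3843}
No finite group has symmetric crosscap number $3843$.
\end{Thm}

Suppose that $\cc(G)=3843$, and fix a minimal action.

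\begin{Lem}
The group $G$ satisfies \eqref{eq:star}.
\end{Lem}
\begin{proof}
Neither $167=22j+i$ nor $23=166j+i$ has a solution with $-1\leq i\leq j$. By Lemma \ref{lem:psquare}, the first half of \eqref{eq:star} holds, and Proposition \ref{prop:structure} applies. Suppose that $G$ has a composition factor $\PSL(2,f)$ of order divisible by $23$ or $167$. Since $|G|\leq84m<|\PSL(2,137)|$, we have $f\in\{23,47\}$.

If $f=47$, Lemma \ref{lem:sylow} gives two distinct singular points with periods divisible by $47$ and $8$. A disc with only two corners has negative area, so $\mu\geq-1+23/47+7/16+1/4>1/6$. Then $|G|<6m<|\PSL(2,47)|$, which is absurd.

If $f=23$, there are singular points with periods divisible by $11$, $4$ and $3$, and only the last two can coincide. In the same way,
\[
\mu\geq-1+\frac5{11}+\min\Big(\frac38+\frac13,\ \frac{11}{24}+\frac14\Big)=\frac{43}{264}.
\]
So $|G|<4\cdot6072=4|\PSL(2,23)|$, and $A=B=1$. Lemma \ref{lem:PSL} now gives $m<|\PGL(2,23)|/4=3036$, a contradiction.
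\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3843}]
We rule out the four alternatives of Theorem \ref{thm:main}. Note that $m+1=2\cdot17\cdot113$ and $m-1=2^8\cdot15$.

(i) Say $a\leq b$. If $a=1$, then $m+1=(b-1)(Tn-1)$, but $m+1$ has no divisor congruent to $3$ modulo $4$. So $a\geq3$, and $b\geq5$ since $ab\equiv3\pmod4$. Then $\Delta=2ab-a-b\geq22ab/15$, and
\[
3841\geq ab\,(22T/15-1).
\]
Hence $T\leq128$, so $T\mid m-1$ and $T\mid ab+1$. For $T\leq16$, the solutions are $(a,b)=(3,5)$, $(7,9)$ and $(11,13)$. For $T\geq32$, we have $ab\leq83$, so $ab=63$, which adds $(3,21)$. The corresponding values $\Delta=22$, $110$, $262$, $102$ do not divide $m+ab=3856$, $3904$, $3984$, $3904$.

(ii) Here $(a-1)(Wn-1)=3842$ with $a\geq5$ odd. So $(a,Wn)$ is $(35,114)$, $(227,18)$ or $(3843,2)$. In each case $W\leq9<a$.

(iii) We have $\gcd(22,171)=\gcd(166,27)=1$.

(iv) Here $(a-1)(bn-1)=dq+1$. One of $a$ and $bn$ is odd and shares a factor with $p-1$. If $p=167$, it is a multiple of $83$, so
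\[
q=\lcm(a,bn)\Big(1-\frac1a-\frac1{bn}\Big)\geq83\Big(\frac12-\frac1{83}\Big)>23.
\]
If $p=23$, it is a multiple of $11$, and $d$ is a power of $11$. For $d=1$, the only divisor of $168$ congruent to $-1$ modulo $11$ is $21$. So $\{a,bn\}=\{22,9\}$, but $9$ is coprime to $22$. For $d=11$, the number $dq+1=2\cdot919$ has no divisor congruent to $-1$ modulo $11$. For $d\geq121$, either $q=d-2$ or $q\geq2d-3$, and neither allows $q=167$.
\end{proof}

\section{Metacyclic groups and the upper bound}

In this section we prove Theorem \ref{thmC}. Semidirect products of cyclic groups were already used to realize values of $\cc$ in \cite{BEM,Bacelo}. The ones below are chosen so that $\cc-2$ is the product of a prime and an almost arbitrary member of a fixed arithmetic progression.

\begin{Prop}\label{prop:fill}
Let $a\in\{3,4,5\}$, let $r>5$ be a prime with $r\equiv1\pmod a$, and let $n\geq1$. Assume that $n\equiv2\pmod4$ if $a=4$, and that $\gcd(n,ar)=1$ otherwise. Let $G=\ZZ/r\ZZ\rtimes\ZZ/an\ZZ$, where a generator $y$ of the second factor acts with order $a$. Then
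\[
\cc(G)=2+r\big((a-1)n-1\big).
\]
\end{Prop}
\begin{proof}
We must show that the minimal area is $1-1/a-1/(an)$. Let $v$ generate the first factor. As $y^n$ acts nontrivially, $vy^n$ has order $a$. Lemma \ref{lem:twogen}, applied to $vy^n$ and $y$, gives an action of this area.

Consider now any action. The center of $G$ is $\langle y^a\rangle$, and it contains the only involution of $G$, if there is one. So there are no corners. Call a cone point \emph{essential} if its rotation is not central. Its period is then divisible by $a$ or by $r$.

The group $G/\langle y^a\rangle$ has no abelian subgroup of index at most $2$. It is a quotient of the orbifold group of the underlying surface with only the essential cone points retained. Hence there is at least one essential point if $\chi_0=0$, and there are at least two if $\chi_0=1$. If $\chi_0\leq0$, we get $\mu\geq1-1/a$.

Let $\chi_0=1$. Let $N_1$ be the period of an essential point, and let $N_2$ be the least common multiple of the other periods. Each of them is divisible by $a$ or $r$. By \eqref{eq:merge}, $\mu\geq1-1/N_1-1/N_2$, and $an\mid\lcm(N_1,N_2)$ by Lemma \ref{lem:rotations}. If $a$ divides both numbers, or if $r\nmid n$, then $N_1N_2\geq a^2n$, and \eqref{eq:convex} gives the required bound. Otherwise $a=4$, one number is a multiple of $r\geq13$, and the other is a multiple of $8$. Then $\mu>3/4$.
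\end{proof}

\begin{Cor}\label{cor:upper}
Let $g>3$ be a gap, and let $r$ be a prime factor of $m=g-2$. Then either $r\equiv11\pmod{12}$, or $r\equiv1\pmod3$ and $m\equiv-r\pmod{r^2}$. Consequently, there are $O(x/(\log x)^{3/4})$ gaps up to $x$.
\end{Cor}
\begin{proof}
By Theorem \ref{thm:BEM}, $m\equiv1\pmod{24}$ and $r>5$. If $r\equiv5\pmod{12}$, then $m/r=3n-1$ with $n\equiv2\pmod4$, and Proposition \ref{prop:fill} with $a=4$ realizes $g$. If $r\equiv1\pmod3$, then $m/r=2n-1$ with $n\equiv1\pmod3$. The case $a=3$ realizes $g$ unless $r\mid n$, that is, unless $m\equiv-r\pmod{r^2}$.

Thus, for every prime $r>5$ with $r\not\equiv11\pmod{12}$, the integer $m$ avoids $r-1$ given classes modulo $r^2$. These primes have density $3/4$. Selberg's upper bound sieve \cite{HR} and Mertens' theorem in arithmetic progressions bound the number of such $m\leq x$ by
\[
O\Bigg(x\prod_{\substack{5<r\leq x^{1/10}\\ r\not\equiv11\ (\mathrm{mod}\ 12)}}\Big(1-\frac{r-1}{r^2}\Big)\Bigg)=O\Big(\frac{x}{(\log x)^{3/4}}\Big).\qedhere
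\]
\end{proof}

\appendix
\section{Explicit computations below \texorpdfstring{$3843$}{3843}}

The following statement completes the proof of Theorem \ref{thmA}. The values $1$ and $2$ are known to be attained \cite{Tucker}.

\begin{Prop}\label{prop:below}
There is no gap $g$ with $3<g<3843$.
\end{Prop}
\begin{proof}
Let $g$ be such a gap, and put $m=g-2$. By Theorem \ref{thm:BEM}, $m\equiv1\pmod{24}$, and $m$ has a positive even number of prime factors congruent to $5$ modulo $6$, counted with multiplicity. They are all $11$ modulo $12$ by Corollary \ref{cor:upper}. So there are exactly two of them, $p$ and $q$. The cofactor $m/(pq)$ is at most $31$, is $1$ modulo $12$ and is coprime to $5$, so it is $1$ or $13$. If it is $13$, then $m=13\cdot11\cdot23$. If it is $1$, then $p\equiv q\pmod{24}$, and $p\neq q$ since $m$ is not a square.

The values $m=11\cdot59$ and $m=11\cdot179$ give $g\equiv651\pmod{660}$. Apart from $m=23\cdot47$, the remaining values appear in the following table, together with parameters that realize them in Proposition \ref{prop:fill}.

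\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$g$&$m$&$a$&$r$&$n$\\ \hline
$915$&$11\cdot83$&$5$&$11$&$21$\\ \hline
$1179$&$11\cdot107$&$5$&$11$&$27$\\ \hline
$1443$&$11\cdot131$&$5$&$131$&$3$\\ \hline
$1635$&$23\cdot71$&$5$&$71$&$6$\\ \hline
$2499$&$11\cdot227$&$5$&$11$&$57$\\ \hline
$2763$&$11\cdot251$&$5$&$11$&$63$\\ \hline
$3291$&$11\cdot13\cdot23$&$3$&$13$&$127$\\ \hline
$3339$&$47\cdot71$&$5$&$71$&$12$\\ \hline
$3819$&$11\cdot347$&$5$&$11$&$87$\\ \hline
\end{tabular}
\end{center}

It remains to realize $g=23\cdot47+2=1083$. We use $\PSL(2,47)$ and the triangle $(2,3,8)$. This case is discarded in \cite[Section 3]{LT}, so we give explicit generators. Identify $\SL(2,47)$ with the quaternions of norm one over $\FF_{47}$, and put
\[
c=24\mathbf i+9\mathbf j+7\mathbf k.
\]
Its norm is $706\equiv1\pmod{47}$. The elements $\mathbf i$, $\mathbf j$, $c$ and $\mathbf{ij}$ have trace $0$, so they are involutions in $\PSL(2,47)$. The element $\mathbf ic$ has trace $-1$, so it has order $3$. The elements $c\mathbf j$, $(c\mathbf j)^2$ and $(c\mathbf j)^4$ have traces $-18$, $-7$ and $0$, so $c\mathbf j$ has order $8$ in $\PSL(2,47)$.

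By Dickson's list, a proper subgroup containing an element of order $8$ is cyclic or dihedral. In such a group, $(\mathbf ic)(c\mathbf j)$ would have order $24$, not $2$. So $\mathbf i$, $\mathbf j$ and $c$ generate $\PSL(2,47)$. They define an action of area $1/48$, on a surface that is non-orientable because the group is simple. The action is minimal: $7$ does not divide the order of the group, and the only nonabelian simple group acting on the projective plane or the Klein bottle has order $60$. Hence $\cc(\PSL(2,47))=2+51888/48=1083$.
\end{proof}

\end{document}
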